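\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{theorem}[thm]{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\sA}{{\mathcal A}}
\newcommand{\sB}{{\mathcal B}}
\newcommand{\sH}{{\mathcal H}}
\newcommand{\sJ}{{\mathcal J}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sR}{{\mathcal R}}
\newcommand{\fa}{{\mathfrak a}}

\title[De Rham subbundles and the graph of Frobenius]{A note on de Rham subbundles and the graph of Frobenius}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Sheng-Xin-Zuo which attaches
a de Rham subbundle to a Higgs subbundle of a geometric family in
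characteristic $p$. The proof rests on the Cartier isomorphism and
the Poincar\'e lemma for polynomials. It uses neither crystalline
cohomology nor gluing.
\end{abstract}

\maketitle

\section*{Introduction}
Let $k$ be a perfect field of characteristic $p>0$, $W=W(k)$, and
$f:Y\to X$ a proper smooth morphism of smooth $W$-schemes, with
reduction $Y_0\to X_0$ modulo $p$. In each degree $n$ one has the
sheaves
$$
H_0=R^nf_*\Omega^\bullet_{Y_0/X_0},\qquad
E_0=\bigoplus_{i=0}^nE_0^{i,n-i},\quad
E_0^{i,n-i}=R^{n-i}f_*\Omega^i_{Y_0/X_0}.
$$
They carry the Gau{\ss}-Manin connection $\nabla$ and the
Kodaira-Spencer Higgs field $\theta$ respectively. A coherent
subsheaf stable under $\nabla$ (resp. $\theta$) is called a de Rham
(resp. Higgs) subsheaf. Grading by the conjugate filtration leads
from de Rham subbundles to Higgs subbundles. This operation is the
Cartier-Katz descent (see \S\ref{descent}). Sheng, Xin and Zuo
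\cite{SXZ} found a construction in the opposite direction, and the
purpose of this note is to reprove their main theorem, in the
following form.

\begin{theorem}\label{main}
Let $n\leq p-1$. Every Higgs subsheaf $G\subset E_0$ determines
naturally a de Rham subsheaf $H_G\subset H_0$. If $G$ is a subbundle,
then $H_G$ is a subbundle of the same rank. If $G$ is a subsystem of
Hodge bundles, that is $G=\bigoplus_i(G\cap E_0^{i,n-i})$, then the
Cartier-Katz descent of $(H_G,\nabla)$ is $(G,\theta)$.
\end{theorem}

Naturality means that no choice enters the definition, and that it
respects inclusions, sums, pull-backs and products (Proposition
\ref{properties}). Theorem 0.1 \cite{SXZ} is the case where $f$ has
relative dimension $n\leq p-2$ and torsion free Hodge cohomology in
degree $n$. The variants for abstract Fontaine-Faltings modules and
for logarithmic schemes, given in \S2 loc. cit., are not discussed
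here.

There are two earlier approaches. The proof in \cite{SXZ} starts from
the theorem of Faltings that the crystalline cohomology of $f$ is
strongly divisible (Theorem 6.2 \cite{Fa}). It compares local
Frobenius liftings by $p$-adic estimates in a Taylor series, glues
the local subbundles, and finally uses the fact that the divided
crystalline Frobenius induces the inverse Cartier isomorphism.
Lan-Sheng-Zuo recast the gluing as an exponential twisting, again on
the basis of Faltings' theorem (see \S4 \cite{LSZ}). The other
approach is through the Cartier transform of Ogus-Vologodsky and its
compatibility with direct images (Theorems 2.8 and 3.8 \cite{OV}; see
\cite{LSZ}, \cite{SZ}, \cite{Te} for other proofs of parts of that
theory). It is more general, since it allows coefficients and needs
only liftings modulo $p^2$.

None of these results is used below. We filter the de Rham complex of
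$Y\times_WY^\sigma$ by the powers of the differential ideal of the
graph of Frobenius. The two projections then yield a global map
$\phi:E_0\to\sB\otimes H_0$, where $\sB$ is locally a polynomial
algebra over $\sO_{X_0}$, and we set
$$
H_G=H_0\cap\sB\cdot\phi(G).
$$
As $\phi$ comes from homomorphisms of differential graded algebras,
there are no cocycle conditions or higher homotopies to check. The
theorem follows by expanding the polynomial $\phi(e)$, whose degree
is less than $p$.

Several ideas are borrowed. Embedding by a graph is the usual way to
compute Frobenius on crystalline cohomology \cite{BO}, and its
divisibility on $i$-forms goes back to Mazur \cite{Ma} (see also
\cite{FM}). Lemma \ref{poincare} is a form of the decomposition
theorem of Deligne-Illusie \cite{DI}. The algebra $\sB$ is that of
the torsor of Frobenius liftings in \S1 \cite{OV}; its use as a
period ring, truncated by degree, is also due to Ogus-Vologodsky,
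whose work is the closest to ours. Comparing $\nabla$ and $\theta$ as
connecting homomorphisms is the method of Katz \cite{Ka1} and Illusie
\cite{Il}. What we have not seen elsewhere is the use of the graded
algebra of \S\ref{algebra} to carry out all these steps at once.

Theorem \ref{main} is proved in \S\S\ref{algebra}-\ref{construction}.
In \S\ref{comparison} we check that in the situation of \cite{SXZ}
the objects $H_0$, $E_0$ and $H_G$ are the ones considered there.
Throughout, $F$ is the absolute Frobenius of $X_0$, which is
faithfully flat, and coordinates on a smooth $W$-scheme mean an
\'etale map to an affine space.

\section{The algebra $\sA_Z$}\label{algebra}

\subsection{Absolute case}
Let $Z$ be a smooth $W$-scheme and $Z^\sigma$ its base change by the
Frobenius $\sigma$ of $W$. Put $P_Z=Z\times_WZ^\sigma$, with
projections $\rho,\varphi:P_Z\to Z$, the second being
$\sigma$-linear. Embed $Z_0$ in $P_Z$ as the graph of Frobenius, so
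that $\rho$ induces the identity of $Z_0$ and $\varphi$ its absolute
Frobenius. We restrict sheaves on $P_Z$ to the topological space
$Z_0$, and put
$$
\sJ=\ker(\Omega^\bullet_{P_Z/W}\to\Omega^\bullet_{Z_0/k}),\qquad
\sA_Z=\bigoplus_{w\geq0}\sJ^w/\sJ^{w+1}.
$$
Thus $\sA_Z$ is a sheaf of differential graded (dg) algebras,
functorial in $Z$. We call $w$ the \emph{weight} and indicate it by a
superscript $(w)$. One has $\sA_Z^{(0)}=\Omega^\bullet_{Z_0}$. Let
$\pi\in\sA_Z^{(1)}$ be the class of $p$.

Frobenius kills $1$-forms, so $\varphi^*\Omega^1_Z\subset\sJ$ and
hence $\varphi^*\Omega^i_Z\subset\sJ^i$ for all $i$. In particular,
for an $i$-form $\omega$, both $\varphi^*(p\omega)$ and
$d\varphi^*\omega=\varphi^*d\omega$ lie in $\sJ^{i+1}$. Therefore
$\varphi^*$ induces a functorial homomorphism of dg algebras
$$
\zeta:(\Omega^\bullet_{Z_0},0)\longrightarrow\sA_Z,
$$
which sends $i$-forms to weight $i$ and a function $a$ to $a^p$.

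Given coordinates $z=(z_j)$ on $Z$, put $\dot
z_j=\varphi^*z_j-\rho^*z_j^p\in\sJ$, and use the same symbol for its
class in weight one. Differentiating the definition gives
\begin{equation}\label{zeta}
\zeta(dz_j)=d\dot z_j+\pi z_j^{p-1}dz_j.
\end{equation}
We write $k[\dot z,d\dot z]$ for the de Rham algebra of the
polynomial ring $k[\dot z]$.

\begin{lemma}\label{local}
As a dg algebra, $\sA_Z=\Omega^\bullet_{Z_0}[\pi]\otimes_kk[\dot
z,d\dot z]$.
\end{lemma}
\begin{proof}
The functions $z_j=\rho^*z_j$ and $\dot z_j$ are coordinates on
$P_Z$. The subscheme $p=\dot z=0$ is \'etale over $Z_0$ via $\rho$,
and the graph is a section of it, hence open in it. So the ideal $I$
of the graph is generated by the regular sequence $(p,\dot z)$, and
$\bigoplus I^w/I^{w+1}=\sO_{Z_0}[\pi,\dot z]$. The ideal $\sJ$ is
generated by $I$ and the $d\dot z_j$, whence
$$
\sJ^w=\bigoplus_{S,S'}I^{w-|S'|}\,dz_S\wedge d\dot z_{S'},
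$$
where $S,S'$ are sets of indices and $I^m=\sO_{P_Z}$ for $m\leq0$.
Thus the evident homomorphism of dg algebras from the right hand side
of the lemma to $\sA_Z$ is bijective.
\end{proof}

\subsection{Relative case}
Let $B\subset\sA_X$ be the algebra of $0$-forms, and let
$\sA'\subset\sA_Y$ be the dg subalgebra generated by
$\Omega^\bullet_{Y_0}$ and the image of $\sA_X$. Dividing $\sA'$ and
$\sA_Y$ by the ideals generated by the $1$-forms of $\sA_X$, we get a
homomorphism of dg algebras over $B$,
$$
\iota:L\longrightarrow K.
$$
If $t$ are coordinates on $X$, then these ideals are generated by the
$dt_j$ and $d\dot t_j$, and Lemma \ref{local} gives
\begin{equation}\label{aprime}
B=\sO_{X_0}[\pi,\dot t],\qquad
\sA'=\Omega^\bullet_{Y_0}[\pi]\otimes_kk[\dot t,d\dot t].
\end{equation}
Hence $L=B\otimes_{\sO_{X_0}}\Omega^\bullet_{Y_0/X_0}$ canonically.
By functoriality $\zeta$ induces a homomorphism
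$\zeta:(\Omega^\bullet_{Y_0/X_0},0)\to K$.

Let $\sH^i$ be the $i$-th cohomology sheaf of
$\Omega^\bullet_{Y_0/X_0}$. The inverse Cartier operator
$C^{-1}:\Omega^i_{Y_0/X_0}\to\sH^i$ is the additive and
multiplicative map with $a\mapsto a^p$ and $da\mapsto a^{p-1}da$.
Cartier's theorem (see Theorem 7.2 \cite{Ka}), together with flat
base change along $F$, says that it induces isomorphisms
\begin{equation}\label{cartier}
C^{-1}:F^*R^jf_*\Omega^i_{Y_0/X_0}\xrightarrow{\ \cong\ }R^jf_*\sH^i.
\end{equation}

\begin{lemma}\label{poincare}
Let $i<p$. In the diagram of complexes
$$
\Omega^i_{Y_0/X_0}[-i]\xrightarrow{\ \zeta\ }K^{(i)}
\xleftarrow{\ \iota\ }L^{(i)}=B^{(i)}\otimes\Omega^\bullet_{Y_0/X_0}
$$
the map $\iota$ is a quasi-isomorphism, and $\iota^{-1}\zeta$ induces
$\pi^i\otimes C^{-1}$ on the $i$-th cohomology sheaves.
\end{lemma}
\begin{proof}
Locally, extend $t$ to coordinates $(t,y)$ on $Y$. By Lemma
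\ref{local},
$$
K^{(i)}=L^{(i)}\oplus\bigoplus_{w=1}^iL^{(i-w)}\otimes_kk[\dot
y,d\dot y]^{(w)}.
$$
The contraction $h$ with the Euler field $\sum\dot
y_l\,\partial/\partial\dot y_l$ satisfies $dh+hd=w$ on $k[\dot
y,d\dot y]^{(w)}$. As $0<w<p$, all summands except $L^{(i)}$ are
acyclic. So $\iota^{-1}$ is induced by putting $\dot y=d\dot y=0$,
and the second assertion is read off from \eqref{zeta}.
\end{proof}

\section{The construction}\label{construction}
In this section $n\leq p-1$.

\subsection{Global construction}
Each $B^{(i)}$ is a vector bundle on $X_0$. Applying $R^nf_*$ to the
diagram of Lemma \ref{poincare} therefore gives maps
$$
\phi=\iota^{-1}\zeta:E_0^{i,n-i}\longrightarrow B^{(i)}\otimes
H_0,\qquad 0\leq i\leq n,
$$
with $\phi(ae)=a^p\phi(e)$ for $a\in\sO_{X_0}$. Put $\sB=B/(\pi-1)$.
The sum of these maps induces a map $E_0\to\sB\otimes H_0$, again
denoted by $\phi$.

\begin{definition}
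For a Higgs subsheaf $G\subset E_0$, let $\sB\cdot\phi(G)$ be the
$\sB$-submodule of $\sB\otimes H_0$ generated by $\phi(G)$, and put
$H_G=H_0\cap\sB\cdot\phi(G)$.
\end{definition}

The assertions of Theorem \ref{main} are now local. So we assume that
$X$ has coordinates $t$, and write $\nabla=\sum dt_j\otimes\nabla_j$
and $\theta=\sum dt_j\otimes\theta_j$. Then $\sB\otimes H_0=H_0[\dot
t]$, and $\phi(e)$ is a polynomial in $\dot t$ of degree at most $n$.
Its constant term defines an $\sO_{X_0}$-linear map
$$
c:F^*E_0\to H_0,\qquad c(F^*e)=\phi(e)|_{\dot t=0}.
$$
Put $\tau_i=\tau_{\leq i}\Omega^\bullet_{Y_0/X_0}$. The step
$F_{con}^{n-i}$ of the conjugate filtration is the image of
$R^nf_*\tau_i$ in $H_0$.

\begin{lemma}\label{splitting}
The map $c$ is an isomorphism. It sends $\bigoplus_{q\leq
i}F^*E_0^{q,n-q}$ onto $F_{con}^{n-i}$, and induces
$C^{-1}:F^*E_0\cong Gr_{F_{con}}H_0$.
\end{lemma}
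\begin{proof}
Let $i\leq n$. Apply $\tau_{\leq i}$ to the diagram of Lemma
\ref{poincare}, and follow it by the map $\tau_{\leq
i}L^{(i)}\to\tau_i$ given by $\pi=1$, $\dot t=0$. For every $m$ this
gives a map
$$
c_i:F^*R^{m-i}f_*\Omega^i_{Y_0/X_0}\to R^mf_*\tau_i,
$$
whose composite with $R^mf_*\tau_i\to R^{m-i}f_*\sH^i$ is the
isomorphism \eqref{cartier}. Hence the long exact sequence of
$\tau_{i-1}\to\tau_i\to\sH^i[-i]$ breaks into short exact sequences,
which are split by the $c_i$. Now take $m=n$. As $R^nf_*\tau_n=H_0$
and $c=\sum c_i$, the lemma follows by induction on $i$.
\end{proof}

\subsection{Horizontal property}
Let $\nabla_j$ act on $H_0[\dot t]$ through the coefficients.

\begin{lemma}\label{equations}
For a local section $e$ of $E_0$ one has
$$
\frac{\partial\phi(e)}{\partial\dot t_j}=\phi(\theta_je),\qquad
\nabla_j\phi(e)=t_j^{p-1}\phi(\theta_je).
$$
\end{lemma}
\begin{proof}
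Let $\sR$ be one of the three dg algebras
$$
(\Omega^\bullet_{Y_0},0)\xrightarrow{\ \zeta\ }\sA_Y\supset\sA'.
$$
Let $\fa\subset\sR$ be the ideal generated by the $dt_j$ in the first
case, and by the $dt_j$ and $d\dot t_j$ in the other two. Both maps
respect these ideals, and the quotients $\sR/\fa$ are
$(\Omega^\bullet_{Y_0/X_0},0)$, $K$ and $L$. By Lemma \ref{local},
left multiplication by the generators identifies $\fa/\fa^2$ with a
direct sum of copies of $(\sR/\fa)[-1]$, one for each generator. So
the connecting homomorphism $\delta$ of
$$
0\to\fa/\fa^2\to\sR/\fa^2\to\sR/\fa\to0
$$
consists of one operator on $R^nf_*(\sR/\fa)$ for each generator.

For the first algebra $\delta=\sum dt_j\otimes\theta_j$, by the
definition of $\theta$. The same sequence for
$(\Omega^\bullet_{Y_0},d)$ defines $\nabla$ (see \S3 \cite{Ka}).
Hence for $\sA'$, by \eqref{aprime} and the Leibniz rule,
$$
\delta=\sum_j\Big(dt_j\otimes\nabla_j+d\dot
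t_j\otimes\frac{\partial}{\partial\dot t_j}\Big)\quad\text{on}\quad
R^nf_*L=H_0[\pi,\dot t].
$$
Since $\delta$ commutes with $\zeta$ and $\iota$, formula
\eqref{zeta} gives
$$
\iota\delta\phi(e)=\delta\zeta(e)=\zeta\delta(e)
=\iota\sum_j(d\dot t_j+\pi t_j^{p-1}dt_j)\otimes\phi(\theta_je).
$$
Only weights at most $n$ occur, so $\iota$ cancels by Lemma
\ref{poincare}. It remains to compare the coefficients of $d\dot t_j$
and of $dt_j$, and to put $\pi=1$.
\end{proof}

\begin{proposition}\label{subbundle}
For a Higgs subsheaf $G\subset E_0$ one has
$$
H_G=c(F^*G),\qquad\sB\cdot\phi(G)=\sB\otimes H_G,
$$
and $H_G$ is a de Rham subsheaf. If $G$ is a subbundle, then $H_G$ is
a subbundle of the same rank.
\end{proposition}
\begin{proof}
A polynomial of degree at most $n<p$ is recovered from its
derivatives at the origin. So the first equation of Lemma
\ref{equations} gives
$$
\phi(e)=(1\otimes c)\,u(1\otimes F^*e),\qquad
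u=\sum_{|\alpha|\leq n}\frac{\dot t^\alpha}{\alpha!}\otimes
F^*\theta^\alpha,
$$
where $\theta^\alpha=\prod\theta_j^{\alpha_j}$. The endomorphism
$u-1$ of $\sB\otimes F^*E_0$ is nilpotent and preserves $\sB\otimes
F^*G$. Thus $u$ maps $\sB\otimes F^*G$ onto itself, and
$\sB\cdot\phi(G)=\sB\otimes c(F^*G)$. The constant polynomials in
this module form $c(F^*G)$, which proves both equalities. The
constant term of the second equation of Lemma \ref{equations} is
\begin{equation}\label{connection}
\nabla_jc(F^*e)=t_j^{p-1}c(F^*\theta_je),
\end{equation}
so $H_G$ is stable under $\nabla$. The last assertion holds because
$c$ is an isomorphism.
\end{proof}

\subsection{Basic properties}
\begin{proposition}\label{properties}
The assignment $G\mapsto H_G$ has the following properties.
\begin{itemize}
\item[i)] It preserves inclusions, sums and intersections.
\item[ii)] Let $(Y'\to X')\to(Y\to X)$ be a morphism of proper smooth
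families over a morphism $g:X'\to X$ of smooth $W$-schemes, for
instance a base change. If $G'$ is the image of $g^*G$ in $E_0'$,
then $H_{G'}$ is the image of $g^*H_G$ in $H_0'$.
\item[iii)] For Higgs subsheaves $G_1,G_2$ in degrees $n_1,n_2$ with
$n_1+n_2<p$, one has $H_{G_1\cdot G_2}=H_{G_1}\cdot H_{G_2}$, where
the dot denotes the subsheaf generated by cup products.
\end{itemize}
\end{proposition}
\begin{proof}
The formula $H_G=c(F^*G)$ gives i). The maps $\zeta$ and $\iota$ are
functorial homomorphisms of dg algebras, so $\phi$ commutes with
pull-backs and cup products. Hence ii) and iii) follow from the
equality $\sB\cdot\phi(G)=\sB\otimes H_G$, which determines $H_G$.
\end{proof}

Applied to a fiber product of two families and its projections, ii)
and iii) give the compatibility with tensor products.

\subsection{Cartier-Katz descent}\label{descent}
Let $V\subset H_0$ be a de Rham subbundle, with the filtration
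induced by $F_{con}$. Its Cartier-Katz descent (see \S2.6 \cite{SXZ})
is the Higgs subbundle $(G',\theta)\subset(E_0,\theta)$ such that
$$
C^{-1}(F^*G')=Gr_{F_{con}}V.
$$
This equation determines $G'$, since $F$ is faithfully flat.

\begin{proposition}\label{ck}
If $G$ is a subsystem of Hodge bundles, then
$Gr_{F_{con}}H_G=C^{-1}(F^*G)$.
\end{proposition}
\begin{proof}
Write $G=\bigoplus G^{i,n-i}$. By Lemma \ref{splitting} and
Proposition \ref{subbundle},
$$
H_G\cap F_{con}^{n-i}=c\Big(\bigoplus_{q\leq i}F^*G^{q,n-q}\Big),
$$
and the image of this sheaf in $Gr^{n-i}_{F_{con}}H_0$ is
$C^{-1}(F^*G^{i,n-i})$.
\end{proof}

Propositions \ref{subbundle}, \ref{properties} and \ref{ck} together
prove Theorem \ref{main}.

\begin{remark}
In \cite{SXZ} the Higgs field of the descent is related to the
$p$-curvature by Katz's formula (Theorem 3.2 \cite{Ka1}). In our
situation that formula follows from \eqref{connection}. Indeed, $c$
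transforms $\nabla_j$ into $\partial_j+a$, where $\partial_j$ comes
from the canonical connection of $F^*E_0$ and
$a=t_j^{p-1}F^*\theta_j$. The derivatives of $a$ commute with each
other and $\partial_j^p=a^p=0$. So Jacobson's formula gives
$(\partial_j+a)^p=\partial_j^{p-1}(a)=-F^*\theta_j$. We note also
that the operator $u$ above is the universal case of the exponential
twisting of \cite{LSZ}.
\end{remark}

\section{Comparison}\label{comparison}
We now assume, as in Example 1.1 \cite{SXZ}, that $f$ has relative
dimension $n\leq p-2$ and that $R^jf_*\Omega^i_{Y/X}$ is torsion free
for $i+j=n$. Put $H=R^nf_*\Omega^\bullet_{Y/X}$ and $E=Gr_{Fil}H$,
where $Fil$ is the Hodge filtration.

\subsection{Reduction modulo $p$}
The theorem of \cite{SXZ} is stated for $H/pH$ and $E/pE$, which are
tacitly identified with the cohomology of $Y_0/X_0$ in \S2.6 loc.
cit. For completeness we justify this. The length count in the proof
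follows \S4.1 \cite{DI}.

\begin{lemma}
The natural maps $H/pH\to H_0$ and $E/pE\to E_0$ are isomorphisms.
\end{lemma}
\begin{proof}
Let $H_0^+$ and $E_0^+$ be the de Rham and Hodge cohomology of
$Y_0/X_0$ in degree $n+1<p$. Locally $H_0^+\cong F^*E_0^+$, by Lemma
\ref{splitting}. Suppose that $E_0^+$ has a nonzero torsion subsheaf
$T$, and localize at a generic point of its support, of codimension
$r\geq1$ in $X_0$. Let $\ell$ be the length of $T$. As
$Gr_{Fil}H_0^+$ is a subquotient of $E_0^+$ of the same rank, its
torsion is a subquotient of $T$. So the torsion of $H_0^+$ has length
at most $\ell$. But it contains $F^*T$, of length $p^r\ell$. Hence
$E_0^+$ is torsion free on $X_0$.

Let $M=R^jf_*\Omega^i_{Y/X}$ with $i+j=n+1$, and let $M'$ be its
$p$-power torsion. At a generic point of $X_0$ the local ring of $X$
is a discrete valuation ring. There $M'$ vanishes, being dual to the
torsion of $R^if_*\Omega^{n-i}_{Y/X}$ by Serre duality. Since
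$M'/pM'\subset M/pM\subset E_0^+$, we get $M'=pM'$, and so $M'=0$.

Thus the $E_1$-terms of the Hodge spectral sequence of $f$ have no
$p$-torsion in degrees $n$ and $n+1$. The sequence degenerates after
inverting $p$ (Th\'eor\`eme 5.5 \cite{De}). By induction on the page,
all differentials with target in these two degrees vanish. Therefore
$E=\bigoplus R^{n-i}f_*\Omega^i_{Y/X}$, and
$R^{n+1}f_*\Omega^\bullet_{Y/X}$ has no $p$-torsion. The long exact
sequences of multiplication by $p$ now give the lemma.
\end{proof}

\subsection{Relative Frobenius}
The last statement is not needed for the theorem. It is the only
place where crystalline cohomology occurs.

\begin{proposition}
The subbundle $H_G$ equals the subbundle $H_{(G,\theta)}$ of
\cite{SXZ}.
\end{proposition}
\begin{proof}
We may assume that $X$ is affine with coordinates $t$. Let $\Phi$ be
the crystalline Frobenius for the lifting $t_j\mapsto t_j^p$. By
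definition $H_{(G,\theta)}$ is the image of $F^*G$ under
$\sum_i\Phi/p^i$. So it suffices to show that $\Phi(x)\equiv
p^ic(F^*\bar x)$ modulo $p^{i+1}$, for $x\in Fil^iH$ with class $\bar
x\in E_0^{i,n-i}$.

We work modulo $p^{i+1}$. Let $P\subset P_Y$ be the inverse image of
the graph of the lifting; along $Y_0$ it is defined by $\dot t=0$.
Let $I$ be the ideal of $Y_0$ in $P$, let $\sJ$ now be the kernel of
$\Omega^\bullet_{P/X}\to\Omega^\bullet_{Y_0/X_0}$, and put
$N=\Omega^\bullet_{P/X}/\sJ^{i+1}$. The graded pieces of $N$ are the
$(K/\dot tK)^{(w)}$ with $w\leq i$. By the proof of Lemma
\ref{poincare}, $\rho^*:\Omega^\bullet_{Y/X}\to N$ is a filtered
quasi-isomorphism, the source being filtered by the powers of $p$.

By the functoriality of crystalline cohomology (see Theorem 7.1
\cite{BO}), $\Phi=(\rho^*)^{-1}\varphi^*$, computed in the de Rham
complex of the PD-envelope of $Y_0$ in $P$. As $i+1\leq p-1$, the
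ideal $I/I^{i+1}$ has divided powers compatible with those of $p$,
namely $a^{[m]}=a^m/m!$ for $m\leq i$ and $a^{[m]}=0$ for $m>i$. So
that complex maps to $N$, and $\Phi$ can be computed in $N$.

On $\Omega^{\geq i}_{Y/X}$ the map $\varphi^*$ to $N$ is the
composite
$$
\Omega^{\geq i}_{Y/X}\to\Omega^i_{Y_0/X_0}[-i]
\xrightarrow{\ \zeta\ }\sJ^i/\sJ^{i+1}\subset N,
$$
and on $p^i\Omega^\bullet_{Y/X}$ the map $\rho^*$ is $\iota$ modulo
$\dot t$. The congruence follows.
\end{proof}

\end{document}
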